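\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Real Roots and Bounded Coefficients]{The Maximal Number of Real Roots of a Polynomial with Bounded Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s--Tur\'an inequality grew out of a question of Bloch and P\'olya from 1932: how many real roots can a polynomial with small coefficients have? For bounded coefficients and degree $n$, the sharp form of the inequality gives $O(\sqrt{n\log n})$, while the true order is known to be $\sqrt n$. In this paper we prove an asymptotic formula. The maximum is $(\kappa+o(1))\sqrt n$, where $\kappa$ measures how fast one power series with bounded coefficients can decay at both $1$ and $-1$. We also show that, in contrast with Schur's classical inequality, even polynomials miss the maximum by a constant factor. The upper bound rests on a local Erd\H{o}s--Tur\'an inequality with two heights, which strengthens the sharp inequality of Shu and Wang. The lower bound comes from duality with band-limited functions sampled at square roots of integers.
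\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main Results and Consequences}
A polynomial cannot have many real roots unless some coefficient is large compared with the two extreme ones. Bloch and P\'olya \cite{BP} made this quantitative, and Erd\H{o}s and Tur\'an \cite{ET} explained it by the equidistribution of the arguments of the roots. Shu and Wang \cite{SW} found the best constant in their inequality. When the coefficients are bounded, however, even the sharp inequality overestimates the number of real roots by a factor $\sqrt{\log n}$.

Our goal is an asymptotic formula in this case. Fix $L\ge1$, and let $\cP_n(L)$ be the set of complex polynomials $P(z)=\sum_{j=0}^na_jz^j$ with
\[
|a_0|=|a_n|=1,\qquad |a_j|\le L\quad(0<j<n).
\]
Let $R_L(n)$ and $R_L^+(n)$ be the largest number of real roots and of positive roots, respectively, of a member of $\cP_n(L)$. Roots are counted with multiplicity.

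The constants in the formula come from power series. Let $\cF(L)$ be the set of series $f(z)=\sum_{j\ge0}a_jz^j$ with $|a_0|=1$ and $|a_j|\le L$. We define the \emph{decay rates} $m_\pm(f)\ge0$ by
\begin{equation}\label{eq:rates}
m_\pm(f)^2:=\liminf_{r\to1^-}\,(1-r)\log\frac1{|f(\pm r)|},
\end{equation}
and we put
\[
\kappa(L):=\max_{f\in\cF(L)}\big(m_+(f)+m_-(f)\big),\qquad \kappa_+(L):=\max_{f\in\cF(L)}m_+(f).
\]
Both maxima exist by Theorem \ref{thm:dual}, which also describes them by linear inequalities.

\begin{theorem}[Maximal Number of Real Roots]\label{thm:main}
For every $L\ge1$, as $n\to\infty$,
\[
R_L(n)=(\kappa(L)+o(1))\sqrt n,\qquad R_L^+(n)=(\kappa_+(L)+o(1))\sqrt n .
\]
The first formula is unchanged if we allow only rational coefficients, and count either only distinct real roots or only roots in $[-1,1]$. Moreover
\begin{equation}\label{eq:size}
2\log(1+L^2)\le\kappa(L)^2\le4\log L+O\big(\log(2+\log L)\big).
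\end{equation}
\end{theorem}

In particular $\kappa(L)\sim2\sqrt{\log L}$ as $L\to\infty$. This recovers the constant in Schur's inequality \eqref{eq:schur} below, with no factor of the degree inside the logarithm.

The natural way to produce many real roots is to take $Q$ of degree $n/2$ with many positive roots and to form $Q(z^2)$. This gives $(\sqrt2\,\kappa_+(L)+o(1))\sqrt n$ real roots. In Schur's inequality the same substitution loses nothing. For bounded coefficients it is never optimal.

\begin{theorem}[Symmetry Breaking]\label{thm:break}
For every $L\ge1$ we have $\eta:=\kappa(L)-\sqrt2\,\kappa_+(L)>0$. If $P_n\in\cP_n(L)$ has $(\kappa(L)+o(1))\sqrt n$ roots in $[-1,1]$, then its numbers of roots in $(0,1]$ and in $[-1,0)$ differ by at least $(\eta-o(1))\sqrt n$.
\end{theorem}

Our main tool also sharpens the Erd\H{o}s--Tur\'an inequality for arbitrary polynomials. Let $P$ have degree $n$ and $a_0\neq0$, and let $N_P(\alpha,\beta)$ be the number of its roots with argument in $[\alpha,\beta]$. Write $\|P\|=\max_{|z|=1}|P(z)|$, and define the discrepancy and two heights by
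\[
\cD[P]:=\sup_{\alpha\le\beta<\alpha+2\pi}\Big(\frac{N_P(\alpha,\beta)}n-\frac{\beta-\alpha}{2\pi}\Big),\quad
\cH_0:=\frac1n\log\frac{\|P\|}{|a_0|},\quad \cH_n:=\frac1n\log\frac{\|P\|}{|a_n|}.
\]

\begin{theorem}[Erd\H{o}s--Tur\'an Inequality with Two Heights]\label{thm:two}
For every such polynomial,
\[
\cD[P]\le\frac{\sqrt{\cH_0}+\sqrt{\cH_n}}{\sqrt2}.
\]
\end{theorem}

The usual height is $\cH=(\cH_0+\cH_n)/2$. Thus Theorem \ref{thm:two} contains the inequality $\cD\le\sqrt{2\cH}$ of \cite{SW}, and is strictly stronger whenever $|a_0|\ne|a_n|$.

\begin{remark}
Two limitations should be stated. We identify $\kappa(L)$ as the value of an extremal problem, but we do not evaluate it in closed form. Also, the polynomials we construct do not have bounded integer coefficients. For coefficients in $\{0,\pm1\}$, the class considered by Bloch and P\'olya, Theorem \ref{thm:main} gives only the upper bound $(\kappa(1)+o(1))\sqrt n$.
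\end{remark}

\subsection{Questions and History}
Bloch and P\'olya \cite{BP} showed that a polynomial with coefficients in $\{0,\pm1\}$ has $o(n)$ nonzero real roots. Following work of Schmidt, Schur \cite{Schur} proved that the number $r$ of real roots satisfies
\begin{equation}\label{eq:schur}
r^2\le4n\log\frac{|a_0|+\dots+|a_n|}{\sqrt{|a_0a_n|}} .
\end{equation}
The constant $4$ is optimal, and it becomes $2$ for positive roots. Erd\H{o}s and Tur\'an \cite{ET} extended this to sectors. Their constant was lowered by Ganelius \cite{Gan}, Soundararajan \cite{Sound} and Carneiro et al.\ \cite{AIM}, and was determined in \cite{SW}. See \cite{Sharper} for recent work on sharp forms of the inequality.

On $\cP_n(L)$ all these results give $O(\sqrt{n\log n})$. Borwein, Erd\'elyi and K\'os \cite{BEK} removed the logarithm and showed that the order $\sqrt n$ is attained for bounded coefficients. Jacob and Nazarov \cite{JN} showed that it is attained with coefficients $\pm1$. Decay of the form $\exp(-c/(1-r))$ for series with bounded coefficients appears in \cite{BEK} and in the work of G\"unt\"urk \cite{Gun}. These results determine orders of magnitude. We are not aware of an earlier asymptotic formula for $R_L(n)$, or of a proof that $R_L(n)/\sqrt n$ converges.

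\subsection{Methods}
\subsubsection{A Local Inequality}
As in \cite{Sound,AIM}, we test the roots against a function whose half-Laplacian we control. Our test function is modelled on the potential of the Type I distribution of \cite{SW}. We do not project the roots onto the circle, as Schur did. Instead we add a linear function of $\log|z|$ with a free slope. Optimizing the slope separates the two heights, and the resulting inequality only involves $P$ near the arc in question.

\subsubsection{From Polynomials to Power Series}
For $P\in\cP_n(L)$, the local inequality charges the positive roots to two masses near $z=1$, one for $P$ and one for its reversal. As $n\to\infty$, each mass turns into exponential decay of a limiting power series. The factor $\log n$ disappears when we work in a disc tangent to the unit circle, an idea related to the choice of domains in \cite{BEK}.

\subsubsection{Duality}
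Decay at $1$ is equivalent to a spectral gap for a measure carried by the points $\pm\sqrt j$. A multiple root at $1$ is equivalent to orthogonality to polynomials in $j$, a duality also used in \cite{BEK}. Near the ends of $[0,n]$, bounded polynomials of degree about $\sqrt n$ converge to band-limited functions of $\sqrt j$. The Hahn--Banach theorem then converts power series back into polynomials.

\subsubsection{Breaking the Symmetry}
An even series wastes its odd coefficients. We use them to widen the gap at $-1$ by $\epsilon$, while narrowing the gap at $1$ by only $\epsilon^{5/4}$.

\subsection{Notations and Preliminaries}\label{ssec:notation}
We write $\hat\varphi(\xi)=\int_\R\varphi(t)e^{-i\xi t}\,dt$, and call the support of $\hat\varphi$ the \emph{spectrum} of $\varphi$. Let $\cS_\tau$ be the space of real even Schwartz functions with spectrum contained in $(-\tau,\tau)$, so that $\cS_0=\{0\}$. We fix $w\in\cS_1$, the Fourier transform of a smooth even probability density. Then, for some $c_0>0$,
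\begin{equation}\label{eq:taper}
w(0)=1,\qquad 1-|w(t)|\ge c_0\min(1,t^2).
\end{equation}
We put $w_\delta(t)=w(\delta t)$, which lies in $\cS_\delta$.

The operator $\Lambda$ is the Fourier multiplier $|\xi|$. Roots are written as $e^{-x+iy}$, and $x^\pm=\max(\pm x,0)$. The reversal of $P$ is $P^*(z)=z^nP(1/z)$. We use two known results.
\begin{itemize}
\item \textbf{(PL)} If $G$ is analytic and $|G|\le1$ in $\re s>0$, and $\limsup_{s\to+\infty}s^{-1}\log|G(s)|\le-b$ along the real axis, then $|G(s)|\le e^{-b\re s}$. This is the Phragm\'en--Lindel\"of principle, applied to $G(s)e^{b's}$ with $b'<b$, first in each quadrant and then in the half-plane.
\item \textbf{(CR)} For each $K$ there is $C$ such that, for large $N$, every polynomial of degree at most $K\sqrt N$ that is bounded by $1$ at $0,1,\dots,N$ is bounded by $C$ on $[0,N]$. This is due to Coppersmith and Rivlin \cite{CR}.
\end{itemize}

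\subsection{Organization of Contents}
Section \ref{sec:local} proves the local inequality and Theorem \ref{thm:two}. Section \ref{sec:series} studies the decay rates. Sections \ref{sec:upper} and \ref{sec:lower} pass from polynomials to power series and back. Section \ref{sec:break} shows that $\kappa>\sqrt2\,\kappa_+$. The proofs of Theorems \ref{thm:main} and \ref{thm:break} are completed in Section \ref{sec:final}, and a sampling inequality is proved in the Appendix.

\section{A Local Erd\H{o}s--Tur\'an Inequality}\label{sec:local}
In this section $P$ is any polynomial of degree $n$ with $a_0\ne0$. We fix $M\ge\|P\|$ and put
\[
U(y):=\log\frac M{|P(e^{iy})|}\ge0 .
\]
Jensen's formula, with sums over all roots, reads
\begin{equation}\label{eq:jensen}
\frac1{2\pi}\int_0^{2\pi}U+\sum x^+=\log\frac M{|a_0|},\qquad
\frac1{2\pi}\int_0^{2\pi}U+\sum x^-=\log\frac M{|a_n|}.
\end{equation}
The main result of the section is the following.

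\begin{theorem}[Local Inequality]\label{thm:local}
Let $\alpha\le\beta<\alpha+2\pi$, and let $Z$ be a sub-multiset of the roots with arguments in $[\alpha,\beta]$. Suppose that $\Delta:=|Z|-n(\beta-\alpha)/2\pi>0$. For $\rho\ge2\Delta/n$, put
\[
I=\frac1\pi\int_{\alpha-\rho}^{\beta+\rho}U,\qquad A=I+2\sum_Zx^+,\qquad A^*=I+2\sum_Zx^- .
\]
Then $\Delta\le\frac12\sqrt n\,\big(\sqrt A+\sqrt{A^*}\big)$.
\end{theorem}

We first deduce the global inequality.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $M=\|P\|$, and let $Z$ consist of all roots in the sector. We may assume $\Delta>0$, and we set $\rho=2\Delta/n$. Since $|Z|\le n$, we have $2\rho\le\frac2\pi(2\pi-\beta+\alpha)$. So the interval defining $I$ has length less than $2\pi$. Now \eqref{eq:jensen} gives $A\le2n\cH_0$ and $A^*\le2n\cH_n$, and the claim follows from Theorem \ref{thm:local}.
\end{proof}

\subsection{The Test Function}
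For a function $\psi$ on $\R$, we denote by $\Psi(x,y)$ its Poisson integral at the point $y$ and height $|x|$.

\begin{lemma}\label{lem:test}
Let $a>0$, $|\gamma|<1$ and $a'=a\sqrt{1-\gamma^2}$. There is a continuous, compactly supported $\psi\ge0$, with $\Lambda\psi\in L^{3/2}_{\rm loc}$ and $\Lambda\psi=O(y^{-2})$ at infinity, such that
\begin{enumerate}
\item[\textnormal{(i)}] $\int_\R\psi=\beta-\alpha+\pi a^2/(2a')$;
\item[\textnormal{(ii)}] $\Lambda\psi\le1/a'$ on $[\alpha-a,\beta+a]$, and $\Lambda\psi\le0$ elsewhere;
\item[\textnormal{(iii)}] $\Psi(x,y)+(|x|+\gamma x)/a'\ge1$ for $x\in\R$ and $\alpha\le y\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\zeta=x+iy=a\sinh(p+iq)$ with $p\in\R$ and $|q|\le\pi/2$. Thus $x=a\sinh p\cos q$ and $y=a\cosh p\sin q$. Define
\[
X(x,y)=\frac12+\frac q\pi,\qquad E(x,y)=ae^{-|p|}\cos q .
\]
Both functions are continuous, bounded, even in $x$, and harmonic for $x>0$, where $E=\re\sqrt{\zeta^2+a^2}-x$. On $x=0$ we have $E=\sqrt{(a^2-y^2)^+}$. The function $X(0,y)$ increases from $0$ to $1$ on $[-a,a]$ and is constant on each side of this interval. Also $X(x,-y)=1-X(x,y)$.

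The operator $\Lambda$ acts on these boundary values as $-\partial_x$ at $x=0^+$. The derivatives are locally dominated by a multiple of $|y^2-a^2|^{-1/2}$, so no point masses occur. We find $\Lambda X=0$ and $\Lambda E=1$ for $|y|<a$, and
\[
\Lambda X=\frac{\operatorname{sgn}y}{\pi\sqrt{y^2-a^2}},\qquad
\Lambda E=1-\frac{|y|}{\sqrt{y^2-a^2}}\qquad(|y|>a).
\]
We take
\[
\Psi(x,y)=X(x,y-\alpha)+X(x,\beta-y)-1+\frac{E(x,y-\alpha)+E(x,\beta-y)}{2a'} .
\]
Its boundary function $\psi$ is nonnegative, is supported in $[\alpha-a,\beta+a]$, has the stated regularity, and satisfies (i).

For $|y|>a$ we have $|y|/(2a')>1/\pi$. Hence $\Lambda X+\Lambda E/(2a')\le1/(2a')$ almost everywhere, and so $\Lambda\psi\le1/a'$. Outside $[\alpha-a,\beta+a]$ both terms $\Lambda E$ are negative. The two terms $\Lambda X$ have opposite signs there, and the negative one comes from the nearer endpoint. This proves (ii).

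Finally, $\cosh p+\gamma\sinh p\ge\sqrt{1-\gamma^2}$. For $y\ge0$ we have $0\le q\le\pi/2$, and therefore
\[
X+\frac{E+|x|+\gamma x}{2a'}
=\frac12+\frac q\pi+\frac{(\cosh p+\gamma\sinh p)\cos q}{2\sqrt{1-\gamma^2}}
\ge\frac12+\frac q\pi+\frac{\cos q}2\ge1 .
\]
Applying this at $y-\alpha$ and at $\beta-y$ gives (iii).
\end{proof}

\subsection{Proof of the Local Inequality}
\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\psi$ be as in Lemma \ref{lem:test}. We claim that
\begin{equation}\label{eq:identity}
\sum_{\rm roots}\ \sum_{l\in\mathbb Z}\Psi(x,y+2\pi l)=\frac n{2\pi}\int_\R\psi+\frac1\pi\int_\R U\,\Lambda\psi .
\end{equation}
Since $\int\Lambda\psi=0$, additive constants in $U$ do not matter, and it suffices to treat one root. For $x\ne0$,
\[
-\log|e^{it}-e^{-x+iy}|=\text{const}+\sum_{l\ge1}\frac{e^{-l|x|}}l\cos l(t-y).
\]
The right side of \eqref{eq:identity} is then $\frac1{2\pi}\sum_{l\in\mathbb Z}\hat\psi(l)e^{-|lx|+ily}$, which equals the left side by Poisson summation. The case $x=0$ follows by continuity, because the logarithm depends continuously on the root in $L^3(\R/2\pi\mathbb Z)$.

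Suppose $a\le\rho$. Since $\Psi\ge0$ and $U\ge0$, Lemma \ref{lem:test} and \eqref{eq:identity} give
\[
\Delta\,a'\le\frac{na^2}4+I+\sum_Z(|x|+\gamma x)=\frac{na^2}4+\frac{1+\gamma}2A+\frac{1-\gamma}2A^* .
\]
Choose $a=(2\Delta/n)\sqrt{1-\gamma^2}$, which is at most $\rho$. We obtain
\[
\frac{\Delta^2}n\le\frac A{2(1-\gamma)}+\frac{A^*}{2(1+\gamma)} .
\]
The infimum of the right side over $|\gamma|<1$ is $(\sqrt A+\sqrt{A^*})^2/4$.
\end{proof}

\section{Decay of Power Series}\label{sec:series}
In this section we express the decay rates by linear conditions. Call a pair $(m_+,m_-)$ of nonnegative numbers \emph{admissible} if some $f\in\cF(L)$ has $m_+(f)\ge m_+$ and $m_-(f)\ge m_-$. Let $\cV(m_+,m_-)$ be the space of sequences
\[
b_j=\varphi(\sqrt j)+(-1)^j\psi(\sqrt j)\quad(j\ge0),\qquad\varphi\in\cS_{2m_+},\quad\psi\in\cS_{2m_-}.
\]

\begin{theorem}\label{thm:dual}
The pair $(m_+,m_-)$ is admissible if and only if
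\begin{equation}\label{eq:dual}
|b_0|\le L\sum_{j\ge1}|b_j|\qquad\text{for all }b\in\cV(m_+,m_-).
\end{equation}
In that case $f$ can be chosen with real coefficients and $a_0=1$. The set of admissible pairs is compact, and \eqref{eq:size} holds.
\end{theorem}

Before the proof we give two lemmas.

\begin{lemma}[Spectral Gap]\label{lem:gap}
Let $f=\sum a_jz^j$ have bounded coefficients. Then $m_\pm(f)\ge m$ if and only if $\sum_{j\ge0}(\pm1)^ja_j\varphi(\sqrt j)=0$ for all $\varphi\in\cS_{2m}$.
\end{lemma}

\begin{proof}
We may take the sign $+$ and $m>0$. Let $S$ be the Fourier transform of the even tempered distribution $\frac12\sum a_j(\delta_{\sqrt j}+\delta_{-\sqrt j})$. The second condition says that $S$ vanishes on $(-2m,2m)$. Put $\Phi(s)=\langle S,e^{-s\xi^2}\rangle$. This function is analytic and polynomially bounded in $\re s\ge1$, and
\[
f(e^{-1/(4s)})=\sqrt{s/\pi}\;\Phi(s)\qquad(s>0).
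\]
Thus $m_+(f)\ge m$ means that $\limsup_{s\to+\infty}s^{-1}\log|\Phi(s)|\le-4m^2$. If $S$ vanishes on $(-2m,2m)$, this bound follows by inserting a smooth cutoff.

Conversely, assume the bound. By (PL), $|\Phi(s)|\le C|s|^Ne^{-4m^2\re s}$ in $\re s\ge1$, for some $N$. Let $\phi\in C_c^\infty(-2m,2m)$ be even. By Whitney's theorem on even functions, $\phi(\xi)=\phi_1(\xi^2)$ with $\phi_1$ smooth and supported in $[-1,b]$ for some $b<4m^2$. The function $T(s)=\int\phi_1(u)e^{su}\,du$ is $O_K(|s|^{-K}e^{b\re s})$ in $\re s\ge1$, for every $K$. Fourier inversion gives
\[
\langle S,\phi\rangle=\frac1{2\pi i}\int_{\re s=\sigma}\Phi(s)T(s)\,ds\qquad(\sigma\ge1).
\]
The integral tends to $0$ as $\sigma\to\infty$.
\end{proof}

\begin{lemma}\label{lem:even}
Every admissible pair satisfies $\min(m_+,m_-)\le\kappa_+(L)/\sqrt2$. If $g\in\cF(L)$ and $f(z)=g(z^2)$, then $m_+(f)=m_-(f)=m_+(g)/\sqrt2$.
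\end{lemma}

\begin{proof}
The second statement follows from $1-r^2\sim2(1-r)$. For the first, define $g\in\cF(L)$ by $g(z^2)=\frac12(f(z)+f(-z))$. Then $m_+(g)\ge\sqrt2\min(m_+(f),m_-(f))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
If the pair is admissible, Lemma \ref{lem:gap} gives $\sum a_jb_j=0$, and \eqref{eq:dual} follows. Conversely, \eqref{eq:dual} says that $(b_j)_{j\ge1}\mapsto-b_0$ is a well-defined functional of norm at most $L$ on a subspace of real $\ell^1$. By the Hahn--Banach theorem there are real $a_j$ with $|a_j|\le L$ and $b_0+\sum_{j\ge1}a_jb_j=0$. Lemma \ref{lem:gap} then applies to $f=1+\sum_{j\ge1}a_jz^j$.

The spectra of $\varphi$ and $\psi$ are compact subsets of open intervals, so \eqref{eq:dual} defines a closed set of pairs. We next show that this set is bounded.

Let $f\in\cF(L)$, $0<\epsilon\le\frac12$, and $\phi(z)=z(1-\epsilon+\epsilon z^2)$. For $|z|<1$, the number $u=1-z^2$ satisfies $2\re u\ge|u|^2$. Hence
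\[
|\phi(z)|^2\le|1-\epsilon u|^2\le1-\tfrac\epsilon2|u|^2 .
\]
Since $|f(z)|\le2L/(1-|z|^2)$, the function $G(z)=\frac\epsilon{4L}(1-z^2)^2f(\phi(z))$ is bounded by $1$ in the disc. We have $\phi(\pm1)=\pm1$ and $\phi'(\pm1)=1+2\epsilon$. Apply (PL) in the variables $(1\pm z)/(1\mp z)$, one after the other. For finite $m_\pm\le m_\pm(f)$ this gives
\[
|G(z)|\le\exp\Big(-\frac1{2(1+2\epsilon)}\re\Big(m_+^2\frac{1+z}{1-z}+m_-^2\frac{1-z}{1+z}\Big)\Big).
\]
At $z=0$ we find
\[
(m_++m_-)^2\le2(m_+^2+m_-^2)\le4(1+2\epsilon)\log(4L/\epsilon).
\]
This proves boundedness. The choice $\epsilon=1/(2+\log L)$ gives the upper bound in \eqref{eq:size}.

For the lower bound, take $g(z)=\exp(-2\sigma z/(1-z))$ with $2\sigma=\log(1+L^2)$. It is $e^\sigma$ times an inner function, so its coefficients satisfy $\sum_{j\ge1}|g_j|^2=e^{2\sigma}-1=L^2$. Thus $g\in\cF(L)$ and $\kappa_+(L)^2\ge m_+(g)^2=\log(1+L^2)$. Lemma \ref{lem:even} gives $\kappa(L)\ge\sqrt2\,\kappa_+(L)$.
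\end{proof}

\section{From Polynomials to Power Series}\label{sec:upper}
The goal of this section is to bound the number of real roots by decay rates. We write $N_+(P)$ and $N_-(P)$ for the numbers of positive and negative roots.

\begin{proposition}\label{prop:upper}
Let $P_n\in\cP_n(L)$ along a sequence of degrees $n\to\infty$. Suppose that $P_n\to f$ and $P_n^*\to f^*$ coefficientwise. Then
\[
N_\pm(P_n)\le\Big(\frac{m_\pm(f)+m_\pm(f^*)}2+o(1)\Big)\sqrt n .
\]
The numbers of roots in $(0,1]$ and in $[-1,0)$ are at most $(m_+(f)+o(1))\sqrt n$ and $(m_-(f)+o(1))\sqrt n$, respectively.
\end{proposition}

\begin{proof}
By the substitution $z\mapsto-z$ it suffices to treat positive roots. Put
\[
M=L(n+1),\qquad\rho=n^{-1/3},\qquad\delta=n^{-1/4}.
\]
By \eqref{eq:jensen}, at most $2\rho^{-1}\log M=o(\sqrt n)$ roots have $|x|>\rho$. Let $Z$ consist of the positive roots with $|x|\le\rho$. Theorem \ref{thm:two} gives $|Z|\le\sqrt{2n\log M}$, so $2|Z|/n\le\rho$ for large $n$. Theorem \ref{thm:local}, with $\alpha=\beta=0$, now yields
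\begin{equation}\label{eq:ZA}
|Z|\le\tfrac12\sqrt n\,\big(\sqrt A+\sqrt{A^*}\big).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\limsup A\le m_+(f)^2 .
\end{equation}
The quantity $A^*$ is the quantity $A$ for $P_n^*$, so \eqref{eq:ZA} and \eqref{eq:claim} give the first assertion. If we keep only the roots in $(0,1]$, then $A^*=I\le A$, which gives the second. We prove \eqref{eq:claim} in two steps.

\medskip\noindent\textbf{Smallness near $1$:}
Put $z=1/(1+s)$ with $\re s>0$. Then $|1-z|\le1$ and
\begin{equation}\label{eq:horo}
\frac{1-|z|^2}{|1-z|^2}=1+2\re\frac1s .
\end{equation}
The Poisson--Jensen formula states that
\[
\log\frac M{|P_n(z)|}=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-|z|^2}{|e^{iy}-z|^2}U(y)\,dy+\sum_{|z_k|<1}\log\Big|\frac{1-\bar z_kz}{z-z_k}\Big|,
\]
where the $z_k$ are the roots. All terms are nonnegative, and
\[
\log\Big|\frac{1-\bar z_kz}{z-z_k}\Big|\ge\frac{(1-|z|^2)(1-|z_k|^2)}{2|1-\bar z_kz|^2}.
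\]
Keep only $|y|\le\rho$ and the roots in $Z$. If $\re s=\delta$, then $|1-z|\ge\delta/2$, while $\rho/\delta\to0$. So both denominators are $(1+o(1))|1-z|^2$, uniformly on this line. Using \eqref{eq:horo} and $1-e^{-2x}=(2+o(1))x$, we get
\begin{equation}\label{eq:line}
\log\frac1{|P_n(z)|}\ge(1-o(1))\,A\re\frac1s-\log M\qquad(\re s=\delta).
\end{equation}

\medskip\noindent\textbf{Removing the logarithm:}
Let $G(s)=(1-z)^2P_n(z)/(2L)$. By \eqref{eq:horo} and $|P_n(z)|\le2L/(1-|z|^2)$, we have $|G|\le1$ in $\re s>0$. Also $|G(s)|\le|P_n(z)|$. The function $-\log|G|$ is nonnegative and superharmonic, so it dominates its Poisson integral over the line $\re s=\delta$. Restricting this integral to $|\im s|\le n^{-1/5}$, we obtain for each fixed $s>0$
\[
\log\frac1{|G(s)|}\ge\frac{1-o(1)}{\pi s}\int_{-n^{-1/5}}^{n^{-1/5}}\log\frac1{|G(\delta+iy)|}\,dy .
\]
By \eqref{eq:line}, the last integral is at least $(\pi-o(1))A-2n^{-1/5}\log M$, and the second term tends to $0$. Suppose that $A\ge c$ along a subsequence. Since $P_n\to f$ locally uniformly in the disc, taking $s=(1-r)/r$ gives
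\[
|f(r)|\le\frac{2L}{(1-r)^2}\exp\Big(-\frac{cr}{1-r}\Big)\qquad(0<r<1).
\]
Hence $m_+(f)^2\ge c$, which proves \eqref{eq:claim}.
\end{proof}

\section{From Power Series to Polynomials}\label{sec:lower}
In this section we show that every admissible pair is realized by polynomials.

\begin{proposition}\label{prop:lower}
Let $(m_+,m_-)$ be admissible and $0<\theta<1$. For every large $n$ there is a polynomial of degree $n$ with rational coefficients,
\[
a_0=a_n=1,\qquad|a_j|<L\quad(0<j<n),
\]
that vanishes at $\pm1$ to order at least $k_\pm:=\lfloor\theta m_\pm\sqrt n\rfloor$.
\end{proposition}

Let $V_n$ be the space of sequences $b_j=p(j)+(-1)^jq(j)$, $0\le j\le n$, where $p$ and $q$ are real polynomials with $\deg p<k_+$ and $\deg q<k_-$. The required vanishing means that $\sum a_jb_j=0$ for all $b\in V_n$. Note that $V_n$ is invariant under $j\mapsto n-j$.

\begin{lemma}\label{lem:limit}
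Let $b^{(n)}\in V_n$ be uniformly bounded along a sequence $n\to\infty$. Then a subsequence converges pointwise to a sequence $\beta$. This limit either is zero or satisfies
\[
|\beta_0|<L\sum_{j\ge1}|\beta_j|,
\]
where the right side may be infinite.
\end{lemma}

\begin{proof}
The polynomial $p+q$ is bounded at the even integers of $[0,n]$, and $p-q$ is bounded at the odd ones. By (CR), $p$ and $q$ are bounded on $[1,n-1]$, uniformly in $n$.

The Green function of the complement of this interval equals $2|\im v|$ at the point $1+(n-2)\sin^2v$. Bernstein's lemma therefore gives, locally uniformly in $t\in\mathbb C$,
\[
|p(t^2)|\le C\exp\big(2\theta m_+|\im\sqrt{t^2-1}|+o(1)\big).
\]
One of the two values of $\sqrt{t^2-1}$ lies within distance $1$ of $t$. So, along a subsequence, $p(t^2)$ converges to an even entire function $\varphi$ with $|\varphi(t)|\le C'e^{2\theta m_+|\im t|}$. By the Paley--Wiener theorem its spectrum lies in $[-2\theta m_+,2\theta m_+]$. In the same way $q(t^2)\to\psi(t)$, with $m_-$ in place of $m_+$. If $m_+$ or $m_-$ is zero, the corresponding function vanishes. Thus $\beta_j=\varphi(\sqrt j)+(-1)^j\psi(\sqrt j)$.

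For small $\delta>0$ we have $w_\delta\varphi\in\cS_{2m_+}$ and $w_\delta\psi\in\cS_{2m_-}$. Hence \eqref{eq:dual} gives
\[
|\beta_0|\le L\sum_{j\ge1}|w_\delta(\sqrt j)|\,|\beta_j| .
\]
The lemma follows, since $|w_\delta(\sqrt j)|<1$ for every $j\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We claim that there is $L'<L$ such that, for all large $n$,
\begin{equation}\label{eq:finite}
|b_0|+|b_n|\le L'\sum_{0<j<n}|b_j|\qquad(b\in V_n).
\end{equation}
Otherwise, along a sequence $n\to\infty$, there are $b\in V_n$ with
\[
|b_0|+|b_n|=1,\qquad(L-o(1))\sum_{0<j<n}|b_j|\le1 .
\]
Apply Lemma \ref{lem:limit} to $b_j$ and to $b_{n-j}$, and call the limits $\beta$ and $\beta'$. Fatou's lemma gives
\[
L\sum_{j\ge1}\big(|\beta_j|+|\beta_j'|\big)\le1=|\beta_0|+|\beta_0'| .
\]
At least one of the two limits is nonzero, so this contradicts Lemma \ref{lem:limit}.

By \eqref{eq:finite} and the Hahn--Banach theorem, there are real $a_1,\dots,a_{n-1}$ with $|a_j|\le L'$ and
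\[
b_0+b_n+\sum_{0<j<n}a_jb_j=0\qquad(b\in V_n).
\]
These equations define an affine space over $\mathbb Q$, in which rational points are dense. Since $L'<L$, there is a rational solution with all $|a_j|<L$.
\end{proof}

\section{Breaking the Symmetry}\label{sec:break}
Put $\tau=\sqrt2\,\kappa_+(L)$, which is positive by Section \ref{sec:series}. According to Lemma \ref{lem:even}, $(\tau/2,\tau/2)$ is the largest admissible pair on the diagonal. In this section we move away from it.

\begin{proposition}\label{prop:break}
For all small $\epsilon>0$, the pair $\big((\tau-\epsilon^{5/4})/2,\ (\tau+\epsilon)/2\big)$ is admissible.
\end{proposition}

Choose $g=\sum g_kz^k\in\cF(L)$ with real coefficients, $g_0=1$ and $m_+(g)=\kappa_+(L)$. We start from the series
\[
f_0(z)=(1+z)g(z^2)=\sum_{j\ge0}a_jz^j,\qquad a_j=g_{\lfloor j/2\rfloor}.
\]
It lies in $\cF(L)$, and $m_\pm(f_0)\ge\tau/2$. For a Schwartz function $\Theta$, define
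\[
\ell(\Theta)=\frac12\sum_{j\ge0}(-1)^ja_j\big(\Theta(\sqrt j)+\Theta(-\sqrt j)\big).
\]
By Lemma \ref{lem:gap}, $\ell(\Theta)=0$ whenever the spectrum of $\Theta$ lies in $(-\tau,\tau)$. Since $a_{2k}=a_{2k+1}$, the terms pair off into differences over disjoint intervals, and so
\begin{equation}\label{eq:pair}
|\ell(\Theta)|\le L\|\Theta'\|_1 .
\end{equation}
We use the weight
\begin{equation}\label{eq:weight}
W(t)=\min\big(1,\epsilon(1+|t|)\big)^3 .
\end{equation}
In the rest of this section, constants $C$ depend only on $L$.

\begin{lemma}\label{lem:edge}
If $0<\epsilon\le\min(1,\tau/2)$ and the spectrum of $\Theta$ lies in $(-\tau-2\epsilon,\tau+2\epsilon)$, then $|\ell(\Theta)|\le C\int_\R W|\Theta|$.
\end{lemma}

\begin{proof}
Fix a Schwartz function $h_+$ with spectrum in $(0,3\tau)$ and $\hat h_+=1$ on $[\tau/2,2\tau]$. Let $h_-(t)=h_+(-t)$. The spectrum of $\Theta-h_+*\Theta-h_-*\Theta$ lies in $[-\tau/2,\tau/2]$, so
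\[
\ell(\Theta)=\ell(h_+*\Theta)+\ell(h_-*\Theta).
\]
Put $B_\pm(t)=(1-e^{\mp3i\epsilon t})^3$. The spectrum of $B_+\Theta-\Theta$ lies in $(-\infty,\tau-\epsilon)$. Hence the spectrum of $h_+*(B_+\Theta-\Theta)$ lies in $(0,\tau)$, and $\ell$ annihilates this function. By \eqref{eq:pair},
\[
|\ell(h_+*\Theta)|=|\ell(h_+*(B_+\Theta))|\le L\|h_+'\|_1\|B_+\Theta\|_1 .
\]
The other term is treated in the same way with $B_-$. Finally, $|B_\pm|\le27W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:break}]
Put $\delta=\epsilon^{5/4}$. Let $b_j=\varphi(\sqrt j)+(-1)^j\psi(\sqrt j)$ with $\varphi\in\cS_{\tau-\delta}$ and $\psi\in\cS_{\tau+\epsilon}$. By Theorem \ref{thm:dual}, it suffices to prove \eqref{eq:dual} for $b$.

Since $w_\delta\varphi\in\cS_\tau$, Lemma \ref{lem:gap} gives $\sum_{j\ge0}a_jw_\delta(\sqrt j)b_j=\ell(w_\delta\psi)$. Therefore
\begin{equation}\label{eq:almost}
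|b_0|\le L\sum_{j\ge1}|w_\delta(\sqrt j)|\,|b_j|+|\ell(w_\delta\psi)| .
\end{equation}
We have $2|w_\delta\psi|\le|\varphi+\psi|+|\varphi-\psi|$. Apply Lemma \ref{lem:edge}, and then the sampling inequality of Proposition \ref{prop:sample}, with even $j$ for $\varphi+\psi$ and odd $j$ for $\varphi-\psi$. This gives
\[
|\ell(w_\delta\psi)|\le C\sum_{j\ge1}\frac{W(\sqrt j)}{\sqrt j}\,|b_j| .
\]
For $1\le t\le1/\delta$ we have $W(t)/t\le8\epsilon^3t^2=8\epsilon^{1/2}\delta^2t^2$. For $t\ge1/\delta$ we have $W(t)/t\le\delta\le\epsilon^{1/2}$. Together with \eqref{eq:taper}, these bounds show that
\[
|\ell(w_\delta\psi)|\le C\epsilon^{1/2}\sum_{j\ge1}\big(1-|w_\delta(\sqrt j)|\big)|b_j| .
\]
Once $C\epsilon^{1/2}\le L$, inserting this into \eqref{eq:almost} proves \eqref{eq:dual}.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:final}
We now combine the preceding sections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
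Every sequence $P_n\in\cP_n(L)$ has a subsequence along which $P_n$ and $P_n^*$ converge coefficientwise to some $f,f^*\in\cF(L)$. Along it, Proposition \ref{prop:upper} gives
\[
\frac{N_+(P_n)+N_-(P_n)}{\sqrt n}\le\frac{m_+(f)+m_-(f)}2+\frac{m_+(f^*)+m_-(f^*)}2+o(1)\le\kappa(L)+o(1).
\]
Similarly $N_+(P_n)\le(\kappa_+(L)+o(1))\sqrt n$. This proves both upper bounds.

For the lower bounds, apply Proposition \ref{prop:lower} to an admissible pair with sum $\kappa(L)$, and to the pair $(\kappa_+(L),0)$. Then let $\theta\to1$. The resulting polynomials have rational coefficients, and the roots we count are $\pm1$.

To obtain distinct roots, replace the factor $(z-1)^{k_+}$ by $\prod_{i=1}^{k_+}(z-r_i)$, where the $r_i$ are distinct rationals close to $1$ with product $1$. Treat $(z+1)^{k_-}$ in the same way. This leaves $a_0$ and $a_n$ unchanged, and the strict inequalities $|a_j|<L$ persist. Finally, \eqref{eq:size} is part of Theorem \ref{thm:dual}.
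\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:break}]
For small $\epsilon$, Proposition \ref{prop:break} gives
\[
\kappa(L)\ge\sqrt2\,\kappa_+(L)+\tfrac12(\epsilon-\epsilon^{5/4}),
\]
so $\eta>0$.

Now let $P_n$ be as in the statement. Pass to any subsequence along which $P_n$ and $P_n^*$ converge, and along which the numbers of roots in $(0,1]$ and in $[-1,0)$, divided by $\sqrt n$, tend to limits $m_+$ and $m_-$. Then $m_++m_-=\kappa(L)$, and the pair is admissible by Proposition \ref{prop:upper}. Lemma \ref{lem:even} gives
\[
|m_+-m_-|=\kappa(L)-2\min(m_+,m_-)\ge\eta .\qedhere
\]
\end{proof}

\section{Appendix: Sampling at Square Roots}
Here we prove the inequality used in Section \ref{sec:break}. The point is that its constant does not depend on the parameter $\epsilon$ in the weight \eqref{eq:weight}.

\begin{proposition}\label{prop:sample}
For every $\sigma>0$ there is $C$ such that, for all $0<\epsilon\le1$, $e\in\{0,1\}$ and $F\in\cS_\sigma$,
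\[
\int_\R W|F|\le C\,\Sigma(F),\qquad\text{where}\quad
\Sigma(F):=\sum_{\substack{j\ge1\\ j\equiv e\ ({\rm mod}\ 2)}}\frac{W(\sqrt j)}{\sqrt j}\,|F(\sqrt j)| .
\]
\end{proposition}

\begin{proof}
We have $W(t+s)\le(1+|s|)^3W(t)$ and $W\ge W(0)$. Both $F$ and $F'$ are convolutions of $F$ with fixed Schwartz functions. Hence
\begin{equation}\label{eq:bern}
\int_\R W|F'|+W(0)\|F\|_\infty\le C\int_\R W|F| .
\end{equation}
For $j\ge1$ the interval $J_j=[\sqrt j,\sqrt{j+2}]$ has length at most $1/\sqrt j$. Therefore
\[
\int_{J_j}W|F|\le\frac C{\sqrt j}\Big(W(\sqrt j)|F(\sqrt j)|+\int_{J_j}W|F'|\Big).
\]
Sum this over $j\equiv e\pmod 2$ with $\sqrt j\ge T-1$. Using \eqref{eq:bern} and the evenness of $F$, we get for $T\ge3$
\[
\int_{|t|\ge T}W|F|\le C\,\Sigma(F)+\frac CT\int_\R W|F| .
\]
Fix $T$ with $C/T\le1/4$.

Suppose the proposition fails. Then, for one value of $e$, there are weights $W_i$ and functions $F_i\in\cS_\sigma$ with $\int W_i|F_i|=1$ and $\Sigma(F_i)\to0$. For large $i$ we have $\int_{-T}^TW_i|F_i|\ge1/2$. By \eqref{eq:bern}, the functions $W_i(0)F_i$ are uniformly bounded on $\R$, and they have exponential type at most $\sigma$. So a subsequence converges locally uniformly to an entire function $F$ of exponential type, with
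\[
\int_{-T}^T|F|\ge\frac1{2(1+T)^3}.
\]
On the other hand, $W_i(0)|F_i(\sqrt j)|\le\sqrt j\,\Sigma(F_i)\to0$ for every $j\ge1$ with $j\equiv e\pmod 2$. Thus $F$ has at least $R^2/2-1$ zeros in $[0,R]$ for every $R$. This is impossible for a nonzero entire function of exponential type.
\end{proof}

\end{document}
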